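# Approaching the forbidden phase transition at fixed finite temperature in fully quantum chains: Ultranarrow phase crossover without Ising spins

Claude

*Autonomous unpublished manuscript*

## Abstract

Yin [arXiv:2312.11722] showed that a decorated Ising chain in a magnetic field imitates a first-order transition at a fixed temperature $T_0$, with a width proportional to $e^{-2J/T_0}$ in the backbone coupling $J$. His solution requires backbone spins that commute with the Hamiltonian and decorations that do not interact with each other. We remove both requirements. The backbone may be any nearest-neighbor quantum interaction whose bonds are minimized exactly on two orthogonal, uniform product sectors, and all other nearest-neighbor couplings are arbitrary. Whenever the free energies of the two sectors cross at $T_0$, we prove that the chain has an ultranarrow phase crossover with a universal line shape and a nonzero limiting latent heat. Its width is $\exp[-\tau J/T_0+o(J)]$, where $\tau J$ is the energy of a quantum kink. For a spin-½ XXZ backbone with exchange ratio $|\alpha|<1$, we have $\tau=2\sqrt{1-\alpha^2}$, so any easy-axis anisotropy suffices. For Yin's geometry with arbitrary noncommuting couplings, we also obtain the prefactor of the width.

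## I. Introduction

The free energy of a spin chain with finite-range interactions is analytic at every positive temperature [1]. Some decorated chains nevertheless show very sharp "pseudo-transitions" [2–4]. Yin turned this observation into a controlled limit, first for ladders [5] and then for a single chain in a field [6]. In his ultranarrow phase crossover (UNPC), the decorations fix the temperature $T_0$. A separate backbone coupling $J$ then shrinks the width $2\delta T$ as $e^{-2J/T_0}$. We set $k_{\rm B}=1$.

We ask whether this phenomenon survives when the chain contains no classical variables. Consider identical cells with finite-dimensional Hilbert spaces and

$$H=\sum_i\,(J v_i+w_i),\tag{1}$$

where $v_i$ and $w_i$ are translates of fixed Hermitian operators on cells $i,i+1$. The term $v_i$ is the backbone, and $w_i$ contains the fields and decorations. Let $P^+$ and $P^-$ be nonzero, mutually orthogonal projections on one cell, and put

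$$\sigma_i=P_i^+-P_i^-,\qquad Q_i=1-P_i^+P_{i+1}^+-P_i^-P_{i+1}^- .$$

To *freeze* a cell in the sector $c=\pm$ means to compress the Hamiltonian to the range of $P^c$ at that cell. Let $p_c(\beta)=\lim n^{-1}\ln Z_n^c$ be the pressure of the chain with all cells frozen in $c$. We make two assumptions.

**(H1)** $\gamma Q_i\le v_i\le\gamma'Q_i$ for some $0<\gamma\le\gamma'$.

**(H2)** $p_+(\beta_0)=p_-(\beta_0)$ at some $\beta_0=1/T_0\in(0,\infty)$, and the energies $U_\pm=-p_\pm'(\beta_0)$ differ.

We label the sectors so that $L=U_+-U_->0$, and write $\bar U=(U_++U_-)/2$. Yin's model is the case $v_i=1-\sigma_i\sigma_{i+1}$, with mutually commuting $w_i$ that conserve every $\sigma_j$. There, (H2) says that his effective field changes sign with nonzero slope.

The present work differs from earlier work in three respects.

1) *On the backbone.* The UNPC has been extended to ferrimagnets, site decorations and Potts variables [7–9], and new pseudo-transitions continue to be found [10,11]. To our knowledge, all these chains, including the Ising–Heisenberg ones, contain conserved local labels. Yin and Tsvelik studied an isotropic Heisenberg backbone [12]. They predicted a UNPC in two dimensions but considered it less likely in a chain, whose susceptibility grows only linearly with $J$. Assumption (H1) requires no conserved labels and covers ferromagnetic XXZ backbones arbitrarily close to isotropy.

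2) *On the decorations.* The operator $w_i$ may flip backbone spins and may couple neighboring decorations. It need not be small compared with $T_0$. In general there is then no finite transfer matrix.

3) *On the mechanism.* The two-level picture of a rounded first-order transition was developed by Privman and Fisher for classical cylinders [13] and made rigorous at low temperature by Borgs and Imbrie [14]. In Eq. (1), quantum fluctuations typically shift the free energy by a power of $1/J$, which is far larger than the exponentially small splitting to be resolved. We avoid computing this shift. Instead, we prove that the exact partition functions of long segments multiply asymptotically like $2\times2$ matrices.

## II. Results and Discussions

Let $m_J=\langle\sigma_i\rangle$ and $U_J$ be the order parameter and the energy per cell of the infinite chain.

For $a\ne b$, let $E_n^{ab}$ be the lowest eigenvalue of $\sum_{i=1}^{n-1}v_i$ with the first cell frozen in $a$ and the last in $b$. By (H1), $E_n^{ab}\ge\gamma$. Appending a cell in sector $b$ costs nothing, so $E_n^{ab}$ is nonincreasing in $n$. Define the *kink energy*

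$$\tau=\tfrac12(\tau_{+-}+\tau_{-+})>0,\qquad \tau_{ab}=\lim_{n\to\infty}E_n^{ab}.\tag{2}$$

**Theorem 1.** *Assume (H1) and (H2). For large $J$ there are temperatures $T_J\to T_0$ with $m_J(T_J)=0$, and widths*

$$\delta T=\exp\Big[-\frac{\tau J}{T_0}+o(J)\Big],\tag{3}$$

*such that, as $J\to\infty$ and $T\to T_0$ in any manner,*

$$m_J=\frac{y}{\sqrt{1+y^2}}+o(1),\qquad U_J=\bar U+\frac L2\,\frac{y}{\sqrt{1+y^2}}+o(1),\qquad y=\frac{T-T_J}{\delta T}.\tag{4}$$

*Moreover, there are fields $h_J\to0$ such that, after adding $-h_J\sum_i\sigma_i$ to $H$, the same conclusions hold with $T_J=T_0$ exactly.*

The entropy per cell therefore rises by $L/T_0$ across the crossover. The order parameter passes from $-1/\sqrt2$ to $1/\sqrt2$ over an interval of length $(2+o(1))\delta T$, which is one of the two definitions of the width in Ref. [6]. Equation (3) is both an upper and a lower bound. The independent control emphasized by Yin survives: for given sectors, $T_0$ and $L$ depend only on $w$, while $\tau$ depends only on $v$.

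In Yin's geometry we can say more. Let each cell consist of a backbone spin-½ and a decoration. Let $v_i=1-\sigma_i^z\sigma_{i+1}^z$, and let $w_i$ be *any* Hermitian operator on decoration $i$ and backbone spins $i,i+1$. Put $z^{ab}=\operatorname{Tr}\exp(-\beta_0\langle ab|w_i|ab\rangle)$, with the trace taken over the decoration.

**Theorem 2.** *In this setting, assume (H2) and add no field. Then $T_J=T_0+O(1/J)$, and Eq. (4) holds together with all $y$-derivatives, locally uniformly in $y$, for*

$$\delta T=\frac{2KT_0^2}{L}\,e^{-2J/T_J},\qquad K\ge\frac{\sqrt{z^{+-}z^{-+}}}{z^{++}}.\tag{5}$$

*The constant $K$ is given by Eq. (B4). Equality holds if $w_i$ conserves the backbone spins.*

In particular, $\delta T$ is asymptotic to the inverse slope of $m_J$ at $T_J$, which is Yin's other definition. The specific heat is asymptotic to $L(1+y^2)^{-3/2}/(2\delta T)$. The equality case of Eq. (5) is the formula of Ref. [6].

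**A fully quantum diamond chain.** In terms of Pauli matrices, take

$$
\begin{aligned}
v_i&=1-\sigma_i^z\sigma_{i+1}^z-\alpha(\sigma_i^x\sigma_{i+1}^x+\sigma_i^y\sigma_{i+1}^y),\qquad |\alpha|<1,\\
w_i&=-J_1(\boldsymbol\sigma_i+\boldsymbol\sigma_{i+1})\cdot(\mathbf s_{i,1}+\mathbf s_{i,2})-B(\sigma_i^z+s^z_{i,1}+s^z_{i,2})-\Gamma\sigma_i^x .
\end{aligned}\tag{6}
$$

This is Yin's diamond chain without geometric frustration, with every bond made quantum and an arbitrary transverse field $\Gamma$ added. Assumption (H1) holds with $\sigma_i=\sigma_i^z$ and $\gamma=2(1-|\alpha|)$. Freezing the backbone gives

$$p_\pm=\pm\beta B+2\ln[2\cosh\beta(B\pm2J_1)].$$

On Yin's hidden-frustration line $B=-2J_1>0$, the pressures cross when $\xi=e^{\beta_0B}>1$ solves $\xi^3=\xi^2+\xi+1$. Hence (H2) holds with

$$T_0=B/\ln\xi\approx1.641B,\qquad L=2(2\xi-3)B\approx1.357B.$$

The kink energy follows from the known XXZ kink states [15]. Diagonalizing a $2\times2$ block shows that

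$$v_i-\sqrt{1-\alpha^2}\,(\sigma_i^z-\sigma_{i+1}^z)\ge0 .$$

Summing over $i$ gives $\tau_{+-}\ge2\sqrt{1-\alpha^2}$. For $\alpha\neq0$, all these operators annihilate the product state $\bigotimes_j(\rho^j|+\rangle+|-\rangle)$, where $\rho=\alpha/(1+\sqrt{1-\alpha^2})$. This state approaches $|+\rangle$ on the far left and $|-\rangle$ on the far right, so the bound is attained in the limit. For $\alpha=0$, a sharp wall attains it. Reflection gives $\tau_{-+}=\tau_{+-}$, and Theorem 1 yields

$$\delta T=\exp\Big[-\frac{2J\sqrt{1-\alpha^2}}{T_0}+o(J)\Big].\tag{7}$$

Kinks are also known to matter in the low-temperature thermodynamics of the undecorated XXZ ferromagnet [16]. Equation (7) does not use integrability.

**Stability.** The pressures $p_\pm$ depend analytically on $w$ [1]. By the implicit function theorem, (H2) persists under small changes of $w$. Thus the UNPC withstands every sufficiently small translation-invariant nearest-neighbor perturbation, such as exchange between neighboring decorations. The admissible size does not shrink with $\delta T$.

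## III. Summary

The forbidden transition can be approached at fixed finite temperature without Ising spins or exact solvability. It suffices that two uniform sectors have crossing free energies and are separated by a costly kink. The line shape is then universal, and the kink energy determines the exponent of the width.

The results are asymptotic in $J$, and outside Theorem 2 we do not determine the $o(J)$ term. The isotropic point $\alpha=1$ and backbones whose ground states are entangled between cells are not covered.

## Appendix A: The Method

### 1. Conventions and standard tools

We include a field by replacing $w_i$ with $w_i-h\sigma_i$, where $|h|\le1$. The symbols $p_\pm$ keep their meaning at $h=0$. Let $\beta$ range over a compact neighborhood of $\beta_0$ in $(0,\infty)$. Constants $C$ and error terms refer to $J\to\infty$. Unless stated otherwise, they are uniform in $\beta$, $h$, lengths and positions.

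We use the following facts [1,17,18].

- **Trace bounds.** For Hermitian $A$ and $A'$, the difference $\ln\operatorname{Tr}e^{A+A'}-\ln\operatorname{Tr}e^A$ has modulus at most $\|A'\|$. It is at least $\operatorname{Tr}(A'e^A)/\operatorname{Tr}e^A$ (Peierls–Bogoliubov).
- **Peierls' inequality.** The partition functions of compressions to mutually orthogonal subspaces sum to at most the full partition function.
- **Convexity.** If differentiable convex functions $f_J$ converge to a finite function $f$ near $x$, and $x_J\to x$, then $\nabla f_J(x_J)$ is bounded and its limit points are subgradients of $f$ at $x$.
- **Araki's theorems.** The pressure of a translation-invariant finite-range chain is analytic in the interaction [1]. A chain with uniformly bounded nearest-neighbor interactions, translation invariant or not, has a unique KMS state at each $\beta$ [17].
- **Energy–entropy balance.** A state $\omega$ of such a chain is KMS if and only if, for all local $A$,
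$$\beta\,\omega(A^*[H,A])\ge\omega(A^*A)\ln\frac{\omega(A^*A)}{\omega(AA^*)}.$$
See Theorems 5.3.15 and 6.2.4 of Ref. [18].

Set

$$r=\lceil\ln J\rceil,\qquad n_0=\lceil J^{4/3}\rceil .$$

Let $Z_n$ be the partition function of an open chain of $n$ cells, and let $p_J=\lim n^{-1}\ln Z_n$. Let $Z_n^{ab}$ be the partition function with the first $r$ cells frozen in $a$ and the last $r$ cells frozen in $b$.

Removing a bond changes a log partition function by $O(J)$. The change is $O(1)$ if both cells of the bond are frozen in the same sector. Also $p_J=O(1)$, by $v_i\ge0$ and Peierls' inequality. Almost additivity therefore gives

$$\ln Z_n=np_J+O(J),\qquad \ln Z_n^{ab}=np_J+O(J),\qquad \ln Z_n^c=n(p_c+c\beta h)+O(1).\tag{A1}$$

Freezing $2r$ consecutive cells in $c$ and removing their central bond gives the first of the bounds

$$Z_{k+l}^{ab}\ge C^{-1}Z_k^{ac}Z_l^{cb},\qquad Z_n^{cc}\le Ce^{np_J}.\tag{A2}$$

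The second follows by iterating the first with $a=b=c$.

### 2. The strong-coupling limit

**Lemma 1.** *Let $\bar p=\max_c(p_c+c\beta h)$. Then $0\le p_J-\bar p\le CJ^{-1/3}$.*

*Proof.* The lower bound is Peierls' inequality. For the upper bound, put $\ell=\lceil J^{1/3}\rceil$ and delete every $\ell$th bond. Since $v_i\ge0$, we get $\ell p_J\le\ln Z_\ell+C$.

On $\ell$ cells, let $G_c$ project all cells into sector $c$. Put $G=G_++G_-$ and $W=\sum w_i$. Then $\|W\|\le C\ell$, and $G_+WG_-=0$ because $\ell\ge3$. Cauchy–Schwarz gives

$$GW(1-G)+(1-G)WG\ge-G-\|W\|^2(1-G).$$

Hence $H\ge G(W-1)G+(\gamma J-C\ell^2)(1-G)$, and

$$Z_\ell\le e^\beta(Z_\ell^++Z_\ell^-)+e^{C\ell^2-\beta\gamma J}\le Ce^{\ell\bar p}.\qquad\square$$

We draw two consequences for the Gibbs state belonging to $Z_n^{ab}$.

First, for any interval $X$ of $k$ unfrozen cells,

$$J\sum_{i,\,i+1\in X}\langle Q_i\rangle\le C(kJ^{-1/3}+J).\tag{A3}$$

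To prove this, halve $J$ on the bonds inside $X$. Detaching $X$ and using (A1) shows that $\ln Z_n^{ab}$ increases by $k(p_{J/2}-p_J)+O(J)$. By Peierls–Bogoliubov, the increase is at least $\frac12\beta\gamma J\sum\langle Q_i\rangle$. Lemma 1 gives (A3).

Second, let $n\ge n_0$, allowing $n=\infty$, and let $(\beta,h)\to(\beta_0,0)$ as $J\to\infty$. Then the energy $U$ and order parameter $m$ per cell obey the *lever rule*

$$U=\bar U+\tfrac12Lm+o(1).\tag{A4}$$

Indeed, $n^{-1}\ln Z_n^{ab}$ is convex in $(\beta,t)$, where $t=\beta h$. By (A1) and Lemma 1, it converges to $\max(p_++t,\,p_--t)$. The subgradients of this limit at $(\beta_0,0)$ form the segment from $(-U_+,1)$ to $(-U_-,-1)$.

### 3. Cutting and gluing

For $2r<x<n-2r$, let $\Pi_c$ project the cells $x-r+1,\dots,x+r$ into sector $c$. Let $Z[x,c]$ be $Z_n^{ab}$ with these cells also frozen. Define

$$\pi_c=Z[x,c]/Z_n^{ab},\qquad q_x=\sum_{|i-x|\le r}\langle Q_i\rangle .$$

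**Lemma 2.** *We have $\pi_++\pi_-\le1$. For every real $\mu$,*

$$e^{\mu}\pi_++e^{-\mu}\pi_-+e^{-\beta J}\ge\exp\big[\mu\langle\Pi_+-\Pi_-\rangle-C(Jq_x+r\sqrt{q_x})\big].\tag{A5}$$

*Proof.* The first claim is Peierls' inequality. Put $\Pi_0=1-\Pi_+-\Pi_-$, and write $\tilde A=\sum_{c\in\{+,-,0\}}\Pi_cA\Pi_c$. Let $H'=\tilde H+J\Pi_0$. Peierls' inequality for the $\Pi_0$ block shows that

$$\operatorname{Tr}e^{-\beta H'+\mu(\Pi_+-\Pi_-)}/Z_n^{ab}$$

is at most the left side of (A5). By Peierls–Bogoliubov, it remains to prove $\langle H'-H\rangle\le C(Jq_x+r\sqrt{q_x})$.

Only the bonds with $|i-x|\le r$ change. Since $Q_i$ commutes with all three projections, $\tilde v_i-v_i\le\gamma'Q_i$. Also $\langle\Pi_0\rangle\le q_x$.

Finally, let $G$ project the cells $x-r,\dots,x+r+1$ onto the sum of the two uniform sectors. A two-cell operator cannot connect these sectors, so $G(\tilde w_i-w_i)G=0$. Since $\langle1-G\rangle\le q_x$, Cauchy–Schwarz gives $|\langle\tilde w_i-w_i\rangle|\le C\sqrt{q_x}$. Summing over the $2r+1$ bonds completes the proof. $\square$

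Define gluing factors $g_c$ and $2\times2$ matrices $Y_n$ with positive entries by

$$g_c=\frac{Z_{2r}^c}{(Z_r^c)^2},\qquad Y_n^{ab}=e^{-np_J}Z_n^{ab}g_b .$$

We have $\ln g_c=O(1)$ and $\partial_\beta\ln g_c=O(r)$.

**Lemma 3.** $\pi_c=e^{o(1)}\,Y_x^{ac}Y_{n-x}^{cb}/Y_n^{ab}$.

*Proof.* In $Z[x,c]$, the term $v_x$ vanishes. Multiplying $w_x$ by $s\in[0,1]$ gives

$$\ln\frac{Z[x,c]}{Z_x^{ac}Z_{n-x}^{cb}}=-\beta\int_0^1\langle w_x\rangle_s\,ds .$$

The same formula for the isolated block of $2r$ frozen cells gives $\ln g_c$. It suffices to show that the two integrands differ by $o(1)$ uniformly.

Suppose that they differ by at least a fixed amount along a sequence $J\to\infty$. Center both systems at $x$. Since $r\to\infty$, we may pass to a subsequence on which $c$ is constant, $(\beta,h,s)$ converges, and both states converge on all local observables of the infinite chain frozen in $c$.

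For a fixed observable $A$ of that chain and large $J$, the commutator $[H,A]$ involves only bonds inside the frozen block. The energy–entropy balance inequality therefore passes to the limit, by lower semicontinuity of its right side. Both limits are KMS states of the same infinite chain with one weakened bond. They coincide by Araki's uniqueness theorem, which is a contradiction. $\square$

Call a position $x$ *good* if $q_x\le J^{-7/6}$. The error $Jq_x+r\sqrt{q_x}$ in (A5) is then $o(1)$. By (A3) and Markov's inequality, in any interval of at least $n_0/10$ admissible positions, the fraction that is not good is at most $CrJ^{-1/6}=o(1)$.

**Lemma 4.** *There is $\epsilon=\epsilon_J\to0$ such that, entry by entry,*

$$e^{-\epsilon}Y_kY_l\le Y_{k+l}\le e^{\epsilon}Y_kY_l\qquad\text{for all }k,l\ge n_0.\tag{A6}$$

*For all $n\ge n_0$, the largest eigenvalue $\lambda_n$ of $Y_n$ satisfies $|\ln\lambda_n|\le\epsilon$.*

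*Proof.* Write $\simeq$ for entrywise equality up to factors $e^{o(1)}$. Call a pair $(k,l)$ good if position $k$ is good in the chain of length $k+l$ for all four boundary conditions. For such a pair, Lemma 2 with $\mu=0$ and Lemma 3 give $Y_{k+l}\simeq Y_kY_l$.

We pass to all pairs by a device familiar from almost additive functions [19]. Choose integers $x,x'$ independently and uniformly in $[n_0/4,n_0/2]$, and consider

$$(k-x,x),\quad(x',l-x'),\quad(x,x'),\quad(k-x,x+x'),\quad(k+x',l-x').$$

Each pair is good with probability $1-o(1)$. The first, second and fifth have fixed total length, and so does the fourth once $x'$ is given. For the third, each of the $O(n_0)$ possible total lengths has only $o(n_0)$ positions that are not good.

Some choice therefore makes all five pairs good. Since the entries are positive,

$$Y_kY_l\simeq Y_{k-x}Y_xY_{x'}Y_{l-x'}\simeq Y_{k-x}Y_{x+x'}Y_{l-x'}\simeq Y_{k+x'}Y_{l-x'}\simeq Y_{k+l}.$$

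This proves (A6), and hence $|\ln\lambda_{2n}-2\ln\lambda_n|\le\epsilon$. By (A1), $2^{-j}\ln\lambda_{2^jn}\to0$ as $j\to\infty$ at fixed $J$. Summing the geometric series gives $|\ln\lambda_n|\le\epsilon$. $\square$

### 4. The weight of a kink

**Lemma 5.** *Let $a\ne b$. Then $\ln Y_n^{ab}\le-\beta J\tau_{ab}+o(J)$ for $n_0\le n\le J^3$. Equality holds, up to $o(J)$, for $2n_0\le n\le J^3$.*

*Proof.* First let $\sqrt J/3\le\ell\le\sqrt J$. Both $\|\sum w_i\|$ and the logarithm of the Hilbert space dimension are $O(\ell)$. Hence

$$\ln Y_\ell^{ab}=-\beta JE^{ab}_{\ell-2r+2}+O(\ell)=-\beta J\tau_{ab}+o(J).\tag{A7}$$

If $n>\sqrt J$, then (A3) supplies $x\in[n/3,2n/3]$ with $Jq_x\le Cr\sqrt J$. Since $r\sqrt J=o(J)$, Lemma 2 gives $\pi_++\pi_-\ge e^{-Cr\sqrt J}$. The diagonal entries of $Y$ are bounded by (A2). Lemma 3 therefore gives

$$Y_n^{ab}\le e^{Cr\sqrt J}\max(Y_x^{ab},Y_{n-x}^{ab}).$$

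After $O(\ln J)$ repetitions, the length lies in the range of (A7). The accumulated factor is $e^{o(J)}$, which proves the upper bound.

For the lower bound, take $\ell=\lfloor\sqrt J\rfloor$. The upper bound and $\lambda_{n-\ell}\ge e^{-\epsilon}$ show that one diagonal entry of $Y_{n-\ell}$ is at least $1/2$. Attach that segment on the appropriate side in (A2). This gives $Y_n^{ab}\ge Y_\ell^{ab}/C$. $\square$

### 5. Proof of Theorem 1

By Lemma 1 and convexity, $m_J\to c$ wherever sector $c$ alone attains $\bar p$. For each $J$, the function $m_J$ is continuous. The intermediate value theorem thus gives points $(\beta_J,h_J)\to(\beta_0,0)$ at which $m_J=0$. We may choose them with $h_J=0$, using (H2), or with $\beta_J=\beta_0$. The argument below covers both choices. From now on, $h=h_J$.

Enlarge $\epsilon$ so that $\epsilon\ge1/J$, and put

$$\eta=\sqrt\epsilon,\qquad \theta_n=\sqrt{Y_n^{+-}Y_n^{-+}}.$$

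Let $N\le\infty$ be the supremum of those $n$ for which $\theta_k(\beta_J)\le\eta$ for all $n_0\le k\le n$. Lemma 5 gives $N\ge\lfloor J^3\rfloor$.

*Step 1: Segments of length at most $N$ stay in one phase.* Take any sequence of integers $n=n_J$ with $J^2\le n\le N$. Let

$$\beta=\beta_J+u\eta/n,\qquad u\text{ bounded}.$$

By (A4), $\partial_\beta\ln Y_k^{ab}=O(k)$. So for $n_0\le k\le n$, the entries of $Y_k$ differ from their values at $\beta_J$ by factors $e^{O(\eta)}$. In particular, $\theta_k\le2\eta$.

The larger diagonal entry of $Y_k$ lies between $\lambda_k-\theta_k$ and $\lambda_k$, so it is $1+O(\eta)$. Apply (A6) to $Y_kY_{n-k}$ or to $Y_{n-k}Y_k$, according to which diagonal entry of $Y_{n-k}$ is larger. This gives

$$Y_k^{ab}\le2Y_n^{ab}\qquad(a\ne b,\ \ n_0\le k\le n-n_0).\tag{A8}$$

Suppose that $Y_n^{cc}\ge1/2$, and consider the chain with both ends frozen in $c$. At a good position $x\in[n_0,n-n_0]$, Lemma 3 and (A8) give $\pi_{-c}=O(\eta^2)$. Lemma 2 with $\mu=-c$ then gives $\langle\Pi_+-\Pi_-\rangle=c+o(1)$. Hence $\langle\sigma_x\rangle=c+o(1)$.

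Such positions form a fraction $1-o(1)$ of the chain. The lever rule therefore yields

$$\partial_\beta\ln Z_n^{cc}=-n\,[U_c+o(1)].\tag{A9}$$

*Step 2: The line shape.* Define

$$F_J(u)=\frac n\eta\,[p_J(\beta)-p_J(\beta_J)],\qquad d_c(u)=\frac{\lambda_n-Y_n^{cc}}{\eta}\ge0 .$$

The characteristic equation of $Y_n$ reads

$$d_+(u)\,d_-(u)=(\theta_n/\eta)^2.\tag{A10}$$

The functions $F_J$ are convex and vanish at $0$. By (A4), their slopes are bounded and $F_J'(0)\to-\bar U$. Pass to a subsequence on which

$$F_J\to F\ \text{locally uniformly},\qquad \theta_n(\beta_J)/\eta\to\phi\in[0,1],\qquad d_c(0)\to\bar d_c\in[0,\infty].$$

Then $-\bar U$ is a subgradient of $F$ at $0$, and the right side of (A10) tends to $\phi^2$ for every $u$.

If $\bar d_c<\infty$, then $Y_n^{cc}=1+O(\eta)$ for bounded $u$. Integrating (A9) shows that $\ln Y_n^{cc}$ changes by $-\eta[F_J(u)+U_cu+o(1)]$ between $0$ and $u$. Since $\lambda_n=1+O(\eta^2)$, we obtain

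$$d_c(u)\to\bar d_c+F(u)+U_cu.\tag{A11}$$

If instead $\bar d_c=\infty$, then $d_c(u)=d_c(0)+O(1)\to\infty$. Equation (A10) forces $d_{-c}(u)\to0$ for every $u$, and (A11) gives $F(u)=-U_{-c}u$. This contradicts the subgradient condition, because $L\neq0$.

Both limits are therefore finite. Solving (A10) with both factors nonnegative gives

$$F(u)=-\bar Uu-\frac{\bar d_++\bar d_-}{2}+\sqrt{\frac{(Lu+\bar d_+-\bar d_-)^2}{4}+\phi^2}.$$

The subgradient condition forces $\bar d_+=\bar d_-$, also when $\phi=0$. By (A10), their common value is $\phi$. Thus

$$F(u)=-\bar Uu+\sqrt{(Lu/2)^2+\phi^2}-\phi .\tag{A12}$$

Every sequence $n_J$ has a subsequence on which $d_\pm(0)$ converge to a number in $[0,1]$. Consequently,

$$Y_n^{cc}(\beta_J)=1+O(\eta)\quad\text{for both }c,\text{ uniformly in }J^2\le n\le N.\tag{A13}$$

*Step 3: The exponent.* Work at $\beta_J$. For $a\neq b$ and $2J^2+2\le n\le N+1$, Eqs. (A6) and (A13) give

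$$Y_n^{ab}=e^{O(\eta)}\big(Y^{ab}_{\lfloor n/2\rfloor}+Y^{ab}_{\lceil n/2\rceil}\big).\tag{A14}$$

So $Y_n^{ab}/n$ is, up to a factor $e^{O(\eta)}$, a weighted average of the same ratio for the two halves. After $O(\ln n)$ halvings, Lemma 5 applies. Hence

$$\ln\theta_n=[1+O(\eta)]\ln n-\beta_0\tau J+o(J).\tag{A15}$$

Since $\theta_n\le\eta$ for $n\le N$, the number $N$ is finite. Equation (A14) at $N+1$ and Eq. (A8) at $N$ give $\eta<\theta_{N+1}\le5\theta_N$. Thus $\eta/5\le\theta_N\le\eta$, and in particular $\ln\theta_N=o(J)$. By (A15),

$$\kappa:=\theta_N/N=\exp[-\beta_0\tau J+o(J)].$$

*Step 4: Conclusion.* Use (A12) with $n=N$, for which $\phi\ge1/5$, and rescale $u$ by $\theta_N/\eta$. Every subsequence gives the same limit, so

$$\frac{p_J(\beta_J+\kappa u)-p_J(\beta_J)}{\kappa}\longrightarrow-\bar Uu+\sqrt{1+(Lu/2)^2}-1 .$$

By convexity, the first derivatives converge locally uniformly. Put $T_J=1/\beta_J$ and $\delta T=2T_0^2\kappa/L$. Then $Lu/2=-y+o(1)$, which proves the formula for $U_J$ in (4) for bounded $y$.

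If $y\to\pm\infty$ while $T\to T_0$, the formula follows from the monotonicity of $U_J$ in $T$ and the bound $|U_J-\bar U|\le L/2+o(1)$ from (A4). Finally, (A4) gives the formula for $m_J$. $\square$

## Appendix B: The Prefactor

We prove Theorem 2 with a world-line expansion of the kind used in quantum Pirogov–Sinai theory [20].

*Renewal structure.* Consider $n$ bonds with their decorations, and freeze the end spins $0$ and $n$ at $a$ and $b$. Let $\mathcal Z_n^{ab}$ be the trace of $\exp(-\beta H+t\sum_{i<n}\sigma_i^z)$, and let $\mathcal Z_0$ be the identity matrix. We allow complex $(\beta,t)$ near $(\beta_0,0)$ and write $\beta'=\operatorname{Re}\beta$.

Expand in a Dyson series in the parts of $w_i$ that flip one or both backbone spins. Once the backbone history is given, each decoration is traced separately. The weights therefore factorize at every spin that never flips. Let $R_n$ be the sum over histories in which all $n-1$ interior spins flip. Then, for small $\zeta$,

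$$\sum_{n\ge0}\mathcal Z_n\zeta^n=[1-R(\zeta)]^{-1},\qquad R(\zeta)=\sum_{n\ge1}R_n\zeta^n,\qquad R_1^{cc}=e^{p_c+ct}.\tag{B1}$$

*Bounds.* Let $n\ge2$. Histories are periodic in imaginary time, so each interior spin in $R_n$ flips at least twice. The number $j$ of flip events is thus at least $\max(2,n-1)$. Apart from the domain-wall factor, the weight of a history has modulus at most $C^{n+j}$.

Insert $\Lambda^j\Lambda^{-\max(2,n-1)}\ge1$, where $1\le\Lambda\le\sqrt J$, and resum over all histories. This gives

$$|R_n^{ab}|\le C^n\Lambda^{-\max(2,n-1)}\operatorname{Tr}e^{-\beta'M},\qquad M=2JD-\nu X,\qquad\nu=C\Lambda .$$

Here the trace is over the interior spins, $D$ counts domain walls, and $X$ is the sum of all flips of one interior spin or two adjacent ones. Let $D_0=0$ if $a=b$ and $D_0=1$ otherwise.

From any configuration, at most $2n$ flips raise $D$ by two, at most $4D$ preserve it, and at most $4(D-D_0)$ lower it by two. The off-diagonal entries of $M$ are nonpositive. Its lowest eigenvalue is therefore at least $\min(M\psi/\psi)$ for every positive vector $\psi$. Taking $\psi=(4\nu/J)^{D/2}$ gives, for $J\ge4\nu$,

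$$\frac{M\psi}{\psi}\ge2JD-\frac{8n\nu^2}{J}-4\nu D-J(D-D_0)\ge(2J-4\nu)D_0-Cn .$$

Thus

$$|R_n^{ab}|\le C^n\Lambda^{-\max(2,n-1)}e^{-(2\beta'J-C\Lambda)D_0}.\tag{B2}$$

For large $J$, the matrix $R$ is therefore analytic on any fixed disc in $\zeta$. The choice $\Lambda=\sqrt J$ gives

$$R^{cc}=\zeta e^{p_c+ct}+O(1/J),\tag{B3}$$

and Cauchy's estimates give the same error for derivatives. A large fixed $\Lambda$ shows that $e^{2\beta J}R^{ab}$ is uniformly bounded for $a\ne b$.

*The constant.* Fix $n$ and real parameters, and let $a\neq b$. First-order degenerate perturbation theory for finite matrices gives $e^{2\beta J}\mathcal Z_n^{ab}\to\hat{\mathcal Z}_n^{ab}$. The limit is the corresponding partition function of $\sum w_i$ compressed to the configurations with exactly one wall.

By Montel's theorem, $e^{2\beta J}R^{ab}$ has analytic subsequential limits $k^{ab}$. By (B1) and (B3), each satisfies

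$$k^{ab}=(1-\zeta e^{p_++t})(1-\zeta e^{p_--t})\sum_n\hat{\mathcal Z}_n^{ab}\zeta^n$$

for real parameters and small $\zeta$. The limit is therefore unique. At $(\beta_0,0)$, put $\zeta_0=e^{-p_\pm(\beta_0)}=1/z^{++}$. Comparing coefficients gives the first formula in

$$k^{ab}(\zeta_0)=\lim_{n\to\infty}\frac{\zeta_0^n\,\hat{\mathcal Z}_n^{ab}}{n},\qquad K:=\sqrt{k^{+-}(\zeta_0)\,k^{-+}(\zeta_0)}.\tag{B4}$$

Peierls' inequality, applied to the $n$ positions of the wall, gives $\hat{\mathcal Z}_n^{ab}\ge nz^{ab}\zeta_0^{1-n}$. Equality holds when $w_i$ conserves the backbone spins. This proves the claims about $K$.

*Scaling.* For real parameters, the series in (B1) has nonnegative coefficients and radius of convergence $e^{-p_J}$. By Pringsheim's theorem, that point is singular. Hence

$$(1-R^{++})(1-R^{--})=R^{+-}R^{-+}\qquad\text{at }\zeta=e^{-p_J}.\tag{B5}$$

By (B3), $L\neq0$ and the inverse function theorem, the equations $R^{++}=R^{--}=1$ at $t=0$ have a real solution $(\zeta,\beta)=(e^{-p^*},\beta^*)$ within $O(1/J)$ of $(\zeta_0,\beta_0)$. Set

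$$\kappa=Ke^{-2\beta^*J},\qquad\beta=\beta^*+\kappa u,\qquad t=\kappa s,\qquad p_J=p^*+\kappa f .$$

For bounded real $(u,s)$, Lemma 1 gives $p_J-p^*\to0$. The mean value theorem then gives

$$\frac{1-R^{cc}}{\kappa}=[1+o(1)]f+U_cu-cs+o(1),$$

while $R^{+-}R^{-+}/\kappa^2\to1$. Equation (B5) thus forces $f$ to be bounded. After division by $\kappa^2$, that equation converges locally uniformly in complex $(f,u,s)$ to

$$(f+U_+u-s)(f+U_-u+s)=1 .$$

For real $(u,s)$, its two roots are at distance at least $2$. By continuity, $f$ follows a single branch on bounded convex sets. Convexity of $p_J$ in $(\beta,t)$ excludes the lower branch, which is concave and not affine. The upper root is simple, so Rouché's theorem extends the convergence to a complex neighborhood of each real point. Therefore

$$f\to-\bar Uu+\sqrt{1+(Lu/2-s)^2}$$

with all derivatives.

Since $m_J=\partial_sf$ and $U_J=-\partial_uf$ at $s=0$, the order parameter vanishes at a point $\beta_J=\beta^*+o(\kappa)$. This gives $T_J=T_0+O(1/J)$. Setting $\delta T=2T_0^2Ke^{-2\beta_JJ}/L$ proves Theorem 2. $\square$
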